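\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{({\em\alph{enumi}})}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
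\newcommand{\id}{\operatorname{id}}
\newcommand{\quot}{/\!\!/}

\begin{document}

\title[Cup products of homogeneous vector bundles]{Cup products of homogeneous
vector bundles on flag varieties and Schubert intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be any flag variety of a complex semisimple group. We compute the
cup product on the cohomology of irreducible homogeneous vector bundles on $X$.
For explicit norms, each component of the cup product is $\sqrt c$ times an
isometry on one isotypic subspace and zero on the others, where $c$ is a
structure constant of Schubert calculus. It is surjective when $c=1$. This
extends and sharpens the theorem of Dimitrov and Roth on line bundles on $G/B$.
We also determine which components of a tensor product arise in this way. For
strictly dominant weights, and $P\neq G$, they are exactly the components on the
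boundary of the Littlewood--Richardson cone. For line bundles we prove the
Dimitrov--Roth criterion over the integers, and we answer one of their
questions in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main problems}\label{sec:problems}
Let $G$ be a connected complex semisimple group. Let $T\subseteq B\subseteq P$
be a maximal torus, a Borel subgroup and a parabolic subgroup, let
$L\supseteq T$ be the Levi subgroup of $P$, and put $X=G/P$. Write $V_\mu$ and
$F_\lambda$ for the irreducible modules of $G$ and of $L$ with the indicated
highest weights. The irreducible homogeneous vector bundles on $X$ are the
bundles $\cE_\lambda=G\times_PF_\lambda^*$. Let
$w\cdot\lambda=w(\lambda+\rho)-\rho$ be the affine action of the Weyl group $W$.
By Bott's theorem \cite{Bo}, $\cE_\lambda$ has cohomology exactly when
$\lambda=w^{-1}\cdot\mu$ with $\mu$ dominant, and the only nonzero group is then
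$H^{\ell(w)}(X,\cE_\lambda)=V_\mu^*$. This paper computes the products of these
groups.

Fix $L$-dominant weights $\lambda_i=w_i^{-1}\cdot\mu_i$, $i=1,\dots,k$, with
$\mu_i$ dominant. Put $d_i=\ell(w_i)$ and $d=\sum d_i$. The bundle
$\cE_{\lambda_1}\otimes\dots\otimes\cE_{\lambda_k}$ is the direct sum of its
isotypic subbundles $\cE[\lambda]$, where $\cE[\lambda]$ is a sum of copies of
$\cE_\lambda$. The cup product is therefore a sum of maps
\begin{equation}\label{eq:cup}
\cup_\lambda\colon H^{d_1}(X,\cE_{\lambda_1})\otimes\dots\otimes
H^{d_k}(X,\cE_{\lambda_k})\longrightarrow H^d(X,\cE[\lambda]).
\end{equation}
We always assume that the target is nonzero, that is, that $\cE[\lambda]\ne0$
and $\lambda=w^{-1}\cdot\mu$ with $\mu$ dominant and $\ell(w)=d$. The source is
$\bigotimes V_{\mu_i}^*$. The target contains one copy of $V_\mu^*$ for each
copy of $F_\lambda$ in $\bigotimes F_{\lambda_i}$.

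\medskip\noindent{\bf Problem I.} Find the kernel of \eqref{eq:cup}, and decide
when the map is nonzero and when it is surjective.

\medskip\noindent{\bf Problem II.} Call a component $V_\mu$ of
$\bigotimes V_{\mu_i}$ \emph{cohomological on $G/P$} if some map \eqref{eq:cup}
with these $\mu_i$ and $\mu$ is nonzero. Describe these components.

\medskip
Dimitrov and Roth \cite{DR1} posed both problems for $P=B$, where all the
bundles are line bundles and the target is irreducible. Let
$\Phi_w=w^{-1}\Delta^-\cap\Delta^+$ be the inversion set of $w$. They proved
that the map is nonzero if and only if
\begin{equation}\label{eq:disjoint}
\Phi_w=\Phi_{w_1}\sqcup\dots\sqcup\Phi_{w_k}.
\end{equation}
They also proved that cohomological components on $G/B$ are generalized PRV
components of stable multiplicity one, and that the converse holds if one of
the weights is strictly dominant or if $G$ is classical. For other $P$ both
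sides of \eqref{eq:cup} can contain $V_\mu^*$ many times, and the map can be
neither zero nor surjective.

\subsection{Solution of Problem I}\label{sec:solI}
The elements $w_i$ and $w$ lie in the set $W^P$ of shortest representatives of
$W/W_L$. Let $\sigma_w\in H^{2\ell(w)}(X,\ZZ)$ be the class of the closure of
$B^-wP/P$, and put
\[
c=\text{the coefficient of $\sigma_w$ in }\sigma_{w_1}\cdots\sigma_{w_k}.
\]
Fix a maximal compact subgroup of $G$, an invariant form $(\ ,\ )$, and
invariant Hermitian metrics on the $\cE_{\lambda_i}$ (see
\S\ref{sec:notation}). Give $\cE[\lambda]$ the induced metric and $X$ the
invariant measure of mass one. For a class $x$ with coefficients in a sum of
copies of $\cE_\lambda$, let $\|x\|_{L^2}$ be the norm of its harmonic
representative, and set
\begin{equation}\label{eq:norm}
\|x\|^2=\frac{\dim V_\mu}{p(\lambda)\dim F_\lambda}\,\|x\|^2_{L^2},
\qquad\text{where}\quad
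p(\lambda)=\prod_{\alpha\in\Phi_w}|(\lambda+\rho,\alpha)|.
\end{equation}
The source of \eqref{eq:cup} carries the tensor product of these norms.

\begin{thmI}
Let $G$, $P$ and the weights be arbitrary.
\begin{enumerate}
\item For every $x$ in the $V_\mu^*$-isotypic component of the source,
\[
\|\cup_\lambda x\|^2=c\,\|x\|^2 .
\]
The other isotypic components map to zero. Hence $\cup_\lambda\neq0$ if and only
if $c\ne0$ and $V_\mu$ is a component of $\bigotimes V_{\mu_i}$, and in that
case $\cup_\lambda$ is injective on the $V_\mu^*$-isotypic component.
\item If $c=1$, then $\cup_\lambda$ is surjective.
\item If $P=B$, or if one of $\mu_1,\dots,\mu_k,\mu$ is strictly dominant, then
$\cup_\lambda=0$ unless $c=1$. If all simple factors of $G$ have type $A$, then
$\cup_\lambda$ is surjective only when $c=1$.
\end{enumerate}
\end{thmI}

Part (a) gives the kernel, the rank and the singular values in all cases. In
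particular, when $c\neq0$ the map is surjective exactly when
$\mult(V_\mu,\bigotimes V_{\mu_i})=\mult(F_\lambda,\bigotimes F_{\lambda_i})$.
When $c\geq2$ and (c) does not apply, we have no simpler test for surjectivity.
Example \ref{ex:quadric} shows that the answer then depends on the weights, and
not only on the Weyl group elements.

One would like to omit the condition $c\neq0$ from (a), so that the cup product
is nonzero whenever representation theory permits. For line bundles this is
Question 2 of \cite{DR2}. Example \ref{ex:question} shows that the answer is no.

\subsection{Solution of Problem II}
We say that a component $V_\mu$ of $\bigotimes V_{\mu_i}$ is \emph{bounded by} a
Levi subgroup $L\supseteq T$ if there are $u_i,u\in W$, with $u_i^{-1}\mu_i$ and
$u^{-1}\mu$ dominant for $L$, such that
\begin{equation}\label{eq:bounded}
\mult\Bigl(V_{n\mu},\bigotimes V_{n\mu_i}\Bigr)\leq
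\mult\Bigl(F_{nu^{-1}\mu},\bigotimes F_{nu_i^{-1}\mu_i}\Bigr)
\qquad\text{for all }n\gg0 .
\end{equation}
For $L=T$ this says that $u^{-1}\mu=\sum u_i^{-1}\mu_i$ and that the left side
equals one. So the components bounded by $T$ are the generalized PRV components
of stable multiplicity one.

\begin{thmII}
Let $V_\mu$ be a component of $V_{\mu_1}\otimes\dots\otimes V_{\mu_k}$.
\begin{enumerate}
\item It is cohomological on $G/P$ if and only if there are $w_i,w\in W^P$, with
$\ell(w)=\sum\ell(w_i)$ and $c\neq0$, such that both weights
\begin{equation}\label{eq:twoweights}
\sum w_i^{-1}\mu_i-w^{-1}\mu\qquad\text{and}\qquad
\sum w_i^{-1}\cdot0-w^{-1}\cdot0
\end{equation}
vanish on the centre of the Lie algebra of $L$. It is then bounded by $L$.
\item Suppose that it is bounded by a Levi subgroup $L$, and that one of
$\mu_1,\dots,\mu_k,\mu$ is strictly dominant. Then it is cohomological on
$G/P'$ for some $P'$ whose Levi subgroup is conjugate to a subgroup of $L$.
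\end{enumerate}
\end{thmII}

For $L=T$, part (b) is case (i) of \cite[Theorem II(b)]{DR1}. For general $L$
the dominance hypothesis cannot be removed, even for classical groups
(Example \ref{ex:sp4}). We add nothing on the case of their converse which they
did not treat, namely $L=T$, $G$ exceptional and all weights singular.

\subsection{Representation-theoretic consequences}
The Littlewood--Richardson cone is the cone generated by the tuples
$(\mu_1,\dots,\mu_k,\mu)$ with $V_\mu\subseteq\bigotimes V_{\mu_i}$. Line
bundles on $G/B$ account for its faces of codimension $\operatorname{rank}G$
which contain strictly dominant tuples \cite{DR1,FR}. Vector bundles account for
such faces in every codimension.

\begin{corollary}\label{cor:cone}
Let $k\geq2$, and let $V_\mu$ be a component of $\bigotimes V_{\mu_i}$ with all
weights strictly dominant. Then $V_\mu$ is cohomological on some $G/P$ of Picard
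number $r$ if and only if $(\mu_1,\dots,\mu_k,\mu)$ lies on a face of
codimension $r$ of the Littlewood--Richardson cone.
\end{corollary}

Theorem I also gives new information for $P=B$. It evaluates a Clebsch--Gordan
coefficient of every cohomological component.

\begin{corollary}\label{cor:CG}
Let $P=B$ and assume \eqref{eq:disjoint}. Let $v_i\in V_{\mu_i}$ be a unit
vector of weight $w_i^{-1}\mu_i$. The orthogonal projection of
$v_1\otimes\dots\otimes v_k$ to the unique copy of $V_\mu$ has squared length
$p(\lambda)/\prod_ip(\lambda_i)$.
\end{corollary}

\subsection{Other results}\label{sec:other}
\mbox{}

\medskip\noindent{\bf Restriction to a subgroup.}
The cup product is restriction to the diagonal $X\subseteq X^k$, and the proof
works for any inclusion $G\subseteq\hat G$ of connected reductive groups. A
one-parameter subgroup $\tau$ of $G$ defines parabolic subgroups
$P\subseteq\hat P$ and an embedding $X=G/P\subseteq\hat X=\hat G/\hat P$. Hats
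mark objects attached to $\hat G$. Let
$\hat\lambda=\hat w^{-1}\cdot\hat\mu$ and $\lambda=w^{-1}\cdot\mu$ be dominant
for the Levi subgroups, with $\hat\mu,\mu$ dominant and
$\ell(\hat w)=\ell(w)=d$. Let $\cE[\lambda]$ be the $\cE_\lambda$-isotypic part
of $\hat\cE_{\hat\lambda}|_X$, and let $c$ be the coefficient of $\sigma_w$ in
$\hat\sigma_{\hat w}|_X$.

\begin{thmIII}
Suppose that $\cE[\lambda]\neq0$. The restriction map
$r_\lambda\colon H^d(\hat X,\hat\cE_{\hat\lambda})\to H^d(X,\cE[\lambda])$
satisfies $\|r_\lambda x\|^2=c\|x\|^2$ on the $V_\mu^*$-isotypic component. If
$c=1$, it is surjective.
\end{thmIII}

\noindent{\bf Line bundles over the integers.}
Let $X_\ZZ$ be the full flag scheme of the split simply connected group over
$\ZZ$, and let $N=|\Delta^+|$.

\begin{thmIV}
Let $P=B$, $\sum\lambda_i=-2\rho$ and $\sum d_i=N$. The cup product
\[
\bigotimes H^{d_i}(X_\ZZ,\cE_{\lambda_i})\longrightarrow
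H^N(X_\ZZ,\cE_{-2\rho})\cong\ZZ
\]
is surjective if $\Delta^+=\bigsqcup\Phi_{w_i}$, and is zero otherwise.
Consequently, for line bundles, \eqref{eq:disjoint} implies that \eqref{eq:cup}
is nonzero over a field of any characteristic.
\end{thmIV}

The proof of Theorem III has two steps. Kostant's harmonic forms express
$r_\lambda$ through multiplication by the Jacobian of a generically finite map
of degree $c$. Changing variables along this map then gives the factor $c$. The
closest earlier work, besides \cite{DR1}, is that of Tsanov \cite{Ts} and of
Belkale and Kumar \cite{BK}. We describe what comes from them and from others in
\S\ref{sec:credit}.

\section{Notation and background results}

\subsection{Notation and conventions}\label{sec:notation}
Until the end of \S\ref{sec:III}, $G$ is connected and reductive. Let $K$ be a
maximal compact subgroup meeting $T$ in a maximal torus. Fix an invariant
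symmetric form $(\ ,\ )$ on $\fg$ which is negative definite on
$\operatorname{Lie}K$. It induces a positive form on weights and a Hermitian
inner product on $\fg$. Let $e_\alpha$ be root vectors of length one. Modules
carry invariant Hermitian inner products, and spaces of linear maps carry the
Hilbert--Schmidt norm. Haar measures on compact groups have mass one.

Let $\fn$ be the nilradical of $\fp$, with set of roots $\Delta(\fn)$. Then
$w\in W^P$ if and only if $\Phi_w\subseteq\Delta(\fn)$. Recall that
$w^{-1}\cdot0=-\sum_{\alpha\in\Phi_w}\alpha$. A flag variety carries the
$K$-invariant Hermitian metric for which the root vectors are orthonormal at the
base point, and $\vol$ denotes the corresponding volume. Their exterior products
are declared orthonormal as well. By Weyl's dimension formula, for
$\lambda=w^{-1}\cdot\mu$ with $w\in W^P$,
\begin{equation}\label{eq:weyl}
\frac{\dim V_\mu}{\dim F_\lambda}
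=\prod_{\alpha\in\Delta(\fn)}\frac{|(\lambda+\rho,\alpha)|}{(\rho,\alpha)}.
\end{equation}

\subsection{Kostant's harmonic forms}\label{sec:kostant}
Let $w\in W^P$ have length $d$, and let $\lambda=w^{-1}\cdot\mu$. Put
$e_w=\bigwedge_{\alpha\in\Phi_w}e_\alpha$, and let
$\omega_w\in\Lambda^d\fn^*$ be the dual basis vector. Let $v\in V_\mu$ be a unit
vector of weight $w^{-1}\mu$, and let $v^*\in V_\mu^*$ be the dual weight
vector. We use the following theorem of Kostant \cite[Theorem 5.14]{Ko}. The
vector $\omega_w\otimes v$ is a highest weight vector for $L$ and generates the
only copy of $F_\lambda$ in $\Lambda^\bullet\fn^*\otimes V_\mu$. These
submodules, for $w\in W^P$, represent $H^\bullet(\fn,V_\mu)$.

We identify $F_\lambda$ with this submodule. The linear form $e_w\otimes v^*$
vanishes on $F_\lambda^\perp$, and restricts to a unit lowest weight vector of
$F_\lambda^*$.

Let $E$ be an $L$-module. The Dolbeault complex of $G\times_PE^*$ is
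$(C^\infty(K)\otimes\Hom(E,\Lambda^\bullet\fn^*))^{K\cap L}$. By the Peter--Weyl
theorem its $V_\mu^*$-isotypic part is
\[
V_\mu^*\otimes\Hom_L(E,\Lambda^\bullet\fn^*\otimes V_\mu),
\]
with the differential of Lie algebra cohomology \cite{Bo}. Here $\xi\otimes A$
corresponds to the function $\kappa\mapsto(\id\otimes\xi\kappa)\circ A$ on $K$.
Schur orthogonality gives
\begin{equation}\label{eq:schur}
\|\xi\otimes A\|_{L^2}^2=\|\xi\|^2\|A\|^2/\dim V_\mu .
\end{equation}
If $E$ is a sum of copies of $F_\lambda$, this isotypic part is concentrated in
degree $d$ and the other parts are acyclic. So the space of harmonic forms is
$V_\mu^*\otimes\Hom_L(E,F_\lambda)$.

\subsection{The Gindikin--Karpelevich integral}
For $g\in G$ let $a(g)$ be the component of $g$ in the positive part of $T$, for
the Iwasawa decomposition $G=KB$. For an inversion set $\Psi$, let $U_\Psi$ be
the unipotent group with roots $-\Psi$. Give it the Haar measure which is
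Euclidean on the Lie algebra. If $(\chi,\alpha)>0$ for all $\alpha\in\Psi$, then
\cite{GK}
\begin{equation}\label{eq:GK}
\int_{U_\Psi}a(u)^{-2\chi-2\rho}\,du=\prod_{\alpha\in\Psi}\frac{\pi}{(\chi,\alpha)}.
\end{equation}
Since the constant matters, we recall the proof. Put $h_\chi=a^{-2\chi-2\rho}$.
Let $\alpha\in\Psi$ be simple, and let $s\in K$ represent its reflection. The
function $g\mapsto\int_{U_{\{\alpha\}}}h_\chi(gsu)\,du$ is left $K$-invariant
and transforms under $B$ like $h_{s\chi}$. So it is a multiple of $h_{s\chi}$,
and the factor is
\[
\int_\CC\bigl(1+\tfrac12(\alpha,\alpha)|t|^2\bigr)^{-\langle\chi,\alpha^\vee\rangle-1}
=\frac\pi{(\chi,\alpha)}.
\]
This reduces the integral to the one for $s\chi$ and
$s(\Psi\setminus\{\alpha\})$, and \eqref{eq:GK} follows by induction.

Translation by $g$ multiplies volumes at the base point of $G/B$ by
$a(g)^{-4\rho}$. So $\vol(G/B)$ is the case $\Psi=\Delta^+$, $\chi=\rho$ of
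\eqref{eq:GK}. Dividing by the same expression for $L$ gives
\begin{equation}\label{eq:vol}
\vol(G/P)=\prod_{\alpha\in\Delta(\fn)}\frac\pi{(\rho,\alpha)}.
\end{equation}

\section{The incidence variety}\label{sec:Y}

\subsection{Construction}
We use the notation preceding Theorem III, but do not yet assume that
$\cE[\lambda]\neq0$. The Levi subgroups $L\subseteq\hat L$ are the centralizers
of $\tau$, and $\fn\subseteq\hat\fn$ are the sums of its positive weight spaces.
We take $K\subseteq\hat K$ and $\tau(\CC^*)\subseteq T\subseteq\hat T$. Write
$V,\hat V,F,\hat F$ for the modules with highest weights
$\mu,\hat\mu,\lambda,\hat\lambda$, and $P^-,\hat P^-$ for the opposite parabolic
subgroups. Put
\[
\Gamma=G\times\hat G,\qquad M=L\times\hat L,\qquad Q=P^-\times\hat P^-,\qquad
B_\Gamma=w^{-1}B^-w\times\hat w^{-1}\hat B\hat w .
\]
We embed $G$ diagonally in $\Gamma$. Let $Z=\Gamma/B_\Gamma$, with base point
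$z$, and let $C=Mz$ and $C^-=Qz$. Then $C$ is a connected component of the fixed
locus of $\tau$, and $C^-$ consists of the points that tend to $C$ under
$\tau(t)$ as $t\to\infty$. The \emph{incidence variety} is the smooth variety
\[
Y=G\times_{P^-}C^-,\qquad\text{with the map}\quad f\colon Y\to Z,\quad[g,x]\mapsto gx .
\]

The vector $v^*\otimes\hat v\in V^*\otimes\hat V$ is a highest weight vector for
$B_\Gamma$, of weight $\nu=(-w^{-1}\mu,\hat w^{-1}\hat\mu)$. Let $\cL$ be the
line bundle on $Z$ whose sections are the functions on $\Gamma$ with
$s(\gamma b)=\nu(b)s(\gamma)$ for $b\in B_\Gamma$. We give it the metric
$|s(\gamma)|\,a(\gamma)^{-\nu}$, where $a$ is now the Iwasawa projection for
$B_\Gamma$. By the Borel--Weil theorem $H^0(Z,\cL)^G=\Hom_G(\hat V,V)$, a
homomorphism $\phi$ being identified with the function
\[
\phi(g,\hat g)=\langle gv^*,\phi(\hat g\hat v)\rangle .
\]
In the same way we identify $\psi\in\Hom_L(\hat F,F)$ with the function
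\[
\psi(l,\hat l)=\bigl\langle l(e_w\otimes v^*),\,
\psi\bigl(\hat l(\omega_{\hat w}\otimes\hat v)\bigr)\bigr\rangle
\]
on $M$. The functions so obtained are exactly the regular functions on $M$ that
are left $L$-invariant and transform on the right under $M\cap B_\Gamma$ by
$(-\lambda,\hat\lambda)$. Let $M_c$ be the maximal compact subgroup
$M\cap(K\times\hat K)$. By Schur orthogonality,
\begin{equation}\label{eq:schur2}
\int_Z|\phi|^2=\frac{\vol(Z)\,\|\phi\|^2}{\dim V\dim\hat V},\qquad
\int_{M_c}|\psi|^2=\frac{\|\psi\|^2}{\dim F\dim\hat F}.
\end{equation}

\subsection{The degree of $f$}
Identify $\fn$ with $\fg/\fp^-$ and $\hat\fn$ with $\hat\fg/\hat\fp^-$. Then
$P^-$ and $\hat P^-$ act on these spaces, and the inclusion
$\fn\subseteq\hat\fn$ is $P^-$-equivariant. The image of
$\operatorname{Lie}B_\Gamma$ in $\fn\oplus\hat\fn$ is $\fs\oplus\hat\fs$, where
$\fs$ has roots $\Phi_w$ and $\hat\fs$ has roots
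$\Delta(\hat\fn)\setminus\Phi_{\hat w}$. Thus
\begin{equation}\label{eq:normal}
T_zZ/T_zC^-=\fn/\fs\oplus\hat\fn/\hat\fs .
\end{equation}
This space has dimension $\dim X-\ell(w)+\ell(\hat w)=\dim X$, so
$\dim Y=\dim Z$.

\begin{lemma}\label{lem:degree}
A general fibre of $f$ has $c$ points.
\end{lemma}

\begin{proof}
The fibre over $(g,\hat g)z$ is the intersection, inside $\hat G/\hat P^-$, of
$gw^{-1}B^-wP^-/P^-$ and $\hat g\hat w^{-1}\hat B\hat w\hat P^-/\hat P^-$.
Complex conjugation with respect to $\hat K$ preserves $G$ and exchanges each
Borel or parabolic subgroup here with its opposite. It carries the two sets to
translates of $BwP/P$ and $\hat B^-\hat w\hat P/\hat P$. By Kleiman's theorem
\cite{Kl}, general translates of these meet in $c$ points.
\end{proof}

\subsection{The Jacobian of $f$}
Define a regular function on $Q$ by
\[
\theta(g,\hat g)=\langle\hat g\,\omega_{\hat w},\,g\,e_w\rangle .
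\]
It is left $P^-$-invariant. Since $Q\cap B_\Gamma$ preserves $\fs$ and
$\hat\fs$, the function $\theta$ transforms on the right under this group by
$(-w^{-1}\cdot0,\hat w^{-1}\cdot0)$.

A $G$-invariant rational section of $f^*\cL$ is the same thing as a rational
function $s$ on $Q$ which is left $P^-$-invariant and transforms on the right
under $Q\cap B_\Gamma$ by $\nu$. Let $\|s\|_Y^2$ be the integral of its squared
pointwise norm against the pullback of the volume form of $Z$.

Let $\Psi$ be the set of roots of $\fs\oplus\hat\fs$. These are the roots of
$B_\Gamma$ on which $\tau$ is positive, so $\Psi$ is an inversion set for
$B_\Gamma$. The group $U=U_\Psi$ acts simply transitively on the fibre of
$C^-\to C$ over $z$. Let $\rho_\Gamma=(-w^{-1}\rho,\hat w^{-1}\hat\rho)$ be half
the sum of the roots of $B_\Gamma$.

\begin{lemma}\label{lem:jacobian}
\mbox{}
\begin{enumerate}
\item For $q\in Q$, the differential of $f$ at $[1,qz]$ is invertible if and
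only if $\theta(q)\neq0$. In particular, $c\neq0$ if and only if
$\theta\not\equiv0$.
\item For every $G$-invariant rational section $s$ of $f^*\cL$,
\[
\|s\|_Y^2=\vol(X)\vol(C)\int_{M_c}\int_U|(s\theta)(mu)|^2\,
a(u)^{-2\nu-4\rho_\Gamma}\,du\,dm .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=(g,\hat g)$, and follow $df$ by the translation $q^{-1}$. This maps the
tangent space of the fibre $C^-$ of $Y\to G/P^-$ isomorphically to $T_zC^-$. On
the quotients it induces the map
\[
\fn\longrightarrow\fn/\fs\oplus\hat\fn/\hat\fs,\qquad
x\longmapsto(g^{-1}x,\hat g^{-1}x).
\]
After the substitution $x=gy$ this map is block triangular. Its determinant in
the root bases is therefore $\pm\theta(q)/\det(g|_\fn)$. This proves (a), the
last statement following from generic smoothness and Lemma \ref{lem:degree}.

For (b), write $Y=K\times_{K\cap L}C^-$ and $C^-=M_c\times_{T_c}U$, where $T_c$
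is the compact maximal torus of $M_c$. Let $dy$ be the measure on $Y$ that is
locally the product of the volume on $G/P^-$, the volume on $C$, and the Haar
measure of $U$. Take $q=mu$ with $m\in M_c$ and $u\in U$. The tangent space of
$Y$ at $[1,qz]$ is filtered, with graded pieces $\operatorname{Lie}U$,
$T_{mz}C$ and $\fn$. The map $q^{-1}\circ df$ carries this filtration to
$T_z(Uz)\subseteq T_zC^-\subseteq T_zZ$.

On the first graded piece the map is the identity of $\operatorname{Lie}U$. On
the second it is the isometry $m^{-1}$, because the unipotent radical of $Q$
acts trivially on the base of $C^-\to C$. On the third its determinant has
absolute value $|\theta(q)|$. Translating back by $q$ multiplies volumes by
$a(u)^{-4\rho_\Gamma}$. So the pullback of the volume form is
$|\theta(mu)|^2a(u)^{-4\rho_\Gamma}dy$ at this point. The squared pointwise norm
of $s$ is $|s(mu)|^2a(u)^{-2\nu}$. Everything is $K$-invariant, and
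$\vol(G/P^-)=\vol(X)$.
\end{proof}

\subsection{Key Lemma}
Let $\cH$ be the space of $G$-invariant rational sections $s$ of $f^*\cL$ with
$\|s\|_Y<\infty$. We shall use twice the fact that a locally square integrable
rational section of a line bundle on a smooth variety has no poles.

\begin{lemma}\label{lem:key}
Suppose that $c\neq0$ and $\langle\lambda-\hat\lambda,\tau\rangle=0$. Then
$s\mapsto\psi=(s\theta)|_M$ is an isomorphism from $\cH$ to
$\Hom_L(\hat F,F)$, and
\begin{equation}\label{eq:key}
\|s\|_Y^2=\vol(Z)\,\frac{p(\hat\lambda)}{p(\lambda)}\,
\frac{\|\psi\|^2}{\dim F\dim\hat V}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in\cH$. The function $s\theta$ is left $P^-$-invariant and transforms on
the right under $Q\cap B_\Gamma$ by $(-\lambda,\hat\lambda)$. So it is a
rational section of a line bundle on $C^-$. By Lemma \ref{lem:jacobian}(b) it is
locally square integrable, hence regular. The two transformation rules give
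\[
(s\theta)\bigl(\tau(t)q\tau(t)^{-1}\bigr)
=t^{\langle\lambda-\hat\lambda,\tau\rangle}(s\theta)(q)=(s\theta)(q).
\]
Letting $t\to\infty$, we see that $s\theta$ is the pullback of its restriction
$\psi$ under the projection $Q\to M$. This restriction lies in
$\Hom_L(\hat F,F)$. It determines $s$, because $\theta\not\equiv0$.

Conversely, let $\psi\in\Hom_L(\hat F,F)$ and pull it back to $Q$. Then
$s=\psi/\theta$ is an invariant rational section of $f^*\cL$. It remains to
prove \eqref{eq:key} for this $s$. Since $(s\theta)(mu)=\psi(m)$, the integral
in Lemma \ref{lem:jacobian}(b) is a product. The integral over $M_c$ is given by
\eqref{eq:schur2}. The integral over $U$ is \eqref{eq:GK} for
$\chi=\nu+\rho_\Gamma=(-\lambda-\rho,\hat\lambda+\hat\rho)$. By \eqref{eq:weyl}
and \eqref{eq:vol} for $\hat G$, it equals
\[
\prod_{\alpha\in\Phi_w}\frac{\pi}{|(\lambda+\rho,\alpha)|}
\prod_{\alpha\in\Delta(\hat\fn)\setminus\Phi_{\hat w}}
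\frac{\pi}{(\hat\lambda+\hat\rho,\alpha)}
=\vol(\hat X)\,\frac{p(\hat\lambda)\dim\hat F}{p(\lambda)\dim\hat V}.
\]
Finally, $\vol(Z)=\vol(X)\vol(\hat X)\vol(C)$.
\end{proof}

\subsection{Relation with existing results}\label{sec:credit}
The variety $Y$ and the section $\theta$ are those of Belkale and Kumar
\cite{BK} and of Ressayre \cite{R1}. The condition $\theta|_M\neq0$ is
Levi-movability. For $P=B$, Dimitrov and Roth use a compactification of $Y$ and
the trace map of $f$. They obtain the nonvanishing criterion of Theorem I(a) and
the statement of Theorem I(b) in that case \cite[Theorem III and \S5.4]{DR1}.
The use of Kostant's forms to compute restriction maps, as in Proposition
\ref{prop:R} below, is due to Tsanov \cite{Ts}. He treats line bundles and
arbitrary equivariant embeddings of full flag varieties.

When all of $\mu_i$ and $\mu$ are zero, Theorem I(a) is essentially the
description of the Belkale--Kumar product by Lie algebra cohomology
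\cite[Theorem 43]{BK}. Integrals of the type \eqref{eq:GK} occur in that
setting, for instance in \cite{Lu}. Invariant sections of the ramification
divisor of $f$ were related to $L$-invariants by Belkale, Kumar and Ressayre
\cite{BKR}. Roth \cite{Ro} and Ressayre \cite{R2} proved that
$\phi\mapsto\phi|_M$ is an isomorphism on the regular faces of the cone. The new
points here are the passage to vector bundles with arbitrary weights, the
$L^2$ description of the target in Lemma \ref{lem:key}, and the resulting
isometry.

\section{Proof of Theorem III}\label{sec:III}

\subsection{The restriction map on harmonic forms}
The target of $r_\lambda$ is $V^*\otimes\Hom_L(\hat F,F)$, by
\S\ref{sec:kostant}. The $V^*$-isotypic part of the source $\hat V^*$ is
$V^*\otimes\Hom_G(\hat V,V)$, where $\xi\otimes\phi$ stands for $\xi\circ\phi$.

\begin{proposition}\label{prop:R}
On this isotypic part $r_\lambda=\id\otimes R$, where $R\phi=(\phi\theta)|_M$.
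\end{proposition}

\begin{proof}
The harmonic form of $\xi\circ\phi$ is $(\xi\circ\phi)\otimes\iota$, where
$\iota$ is the inclusion of $\hat F$ in $\Lambda^d\hat\fn^*\otimes\hat V$. To
restrict it to $X$, we restrict functions from $\hat K$ to $K$ and forms from
$\hat\fn$ to $\fn$. The result is $\xi\otimes A$, where
\[
A=(\operatorname{res}\otimes\phi)\circ\iota\colon
\hat F\longrightarrow\Lambda^d\fn^*\otimes V .
\]
Since $F$ occurs only once on the right, the component of this form in
$\cE[\lambda]$ is $\xi\otimes R\phi$, where $R\phi$ is $A$ followed by the
orthogonal projection to $F$. This component is harmonic. The linear form
$l(e_w\otimes v^*)$ vanishes on $F^\perp$, so
\[
R\phi(l,\hat l)=\bigl\langle le_w\otimes lv^*,\,
\operatorname{res}(\hat l\omega_{\hat w})\otimes\phi(\hat l\hat v)\bigr\rangle
=\theta(l,\hat l)\,\phi(l,\hat l).\qedhere
\]
\end{proof}

\subsection{The norm and the image}
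\begin{proposition}\label{prop:norm}
Suppose that $\langle\lambda-\hat\lambda,\tau\rangle=0$. Then for all
$\phi\in\Hom_G(\hat V,V)$,
\begin{equation}\label{eq:main}
\frac{\|R\phi\|^2}{p(\lambda)\dim F}=c\,\frac{\|\phi\|^2}{p(\hat\lambda)\dim V}.
\end{equation}
If $c=1$, then $R$ is bijective.
\end{proposition}

\begin{proof}
If $c=0$, then $\theta=0$ and $R=0$. Suppose that $c\neq0$. Under the
isomorphism of Lemma \ref{lem:key}, $R$ is the pullback
$f^*\colon H^0(Z,\cL)^G\to\cH$. By Lemma \ref{lem:degree},
\[
\|f^*\phi\|_Y^2=c\int_Z|\phi|^2 .
\]
Substituting \eqref{eq:key} and \eqref{eq:schur2} gives \eqref{eq:main}. If
$c=1$, then $f$ is birational. Every element of $\cH$ then comes from a square
integrable invariant rational section of $\cL$ on $Z$, and such a section is
regular.
\end{proof}

\begin{proof}[Proof of Theorem III]
Since $F$ occurs in $\hat F$ and $\tau$ is central in $\hat L$, we have
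$\langle\lambda-\hat\lambda,\tau\rangle=0$. Let $x$ be the class of
$\xi\circ\phi$. By Schur's lemma $\phi\phi^*$ is a scalar, so
$\xi\circ\phi\in\hat V^*$ has squared length $\|\xi\|^2\|\phi\|^2/\dim V$. Also
$\|\iota\|^2=\dim\hat F$. Hence \eqref{eq:norm} and \eqref{eq:schur} give
\[
\|x\|^2=\frac{\|\xi\|^2\|\phi\|^2}{p(\hat\lambda)\dim V},\qquad
\|r_\lambda x\|^2=\frac{\|\xi\|^2\|R\phi\|^2}{p(\lambda)\dim F}.
\]
Both Hermitian forms on $V^*\otimes\Hom_G(\hat V,V)$ are $K$-invariant, so they
are determined by their values on such tensors. Now apply Proposition
\ref{prop:norm}.
\end{proof}

\section{Proof of Theorem I and corollaries}

\subsection{Proof of parts (a) and (b)}
From now on $G$ is semisimple and $\hat G=G^k$, with $G$ embedded diagonally. We
let $\tau$ be a one-parameter subgroup of $T$ defining $P$, and take
$\hat w=(w_1,\dots,w_k)$ and $\hat\mu=(\mu_1,\dots,\mu_k)$. Then $\hat X=X^k$
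and $Z\cong(G/B)^{k+1}$. The K\"unneth isomorphism respects the norms
\eqref{eq:norm}, and it identifies $r_\lambda$ with $\cup_\lambda$. The class
$\hat\sigma_{\hat w}$ restricts to $\sigma_{w_1}\cdots\sigma_{w_k}$. So (a) and
(b) are a case of Theorem III. \qed

\subsection{Part (c) for line bundles}\label{sec:line}
Let $P=B$. Then $M$ is a torus, and $\theta|_M$ is a character times
$\langle\omega_{w_1}\wedge\dots\wedge\omega_{w_k},e_w\rangle$. So
$\theta|_M\neq0$ exactly when \eqref{eq:disjoint} holds. By Proposition
\ref{prop:R}, this condition is necessary for $\cup_\lambda\neq0$. Part (c) for
$P=B$ now follows from the next lemma, which is a theorem of Francone and
Ressayre \cite{FR}. We include a short deduction from \eqref{eq:main}, so that
the criterion of Dimitrov and Roth is recovered without further input.

\begin{lemma}\label{lem:FR}
If $P=B$ and \eqref{eq:disjoint} holds, then $c=1$.
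\end{lemma}

\begin{proof}
Put $p_u=\prod_{\alpha\in\Phi_u}|(u^{-1}\rho,\alpha)|$. When all $\mu_i$ and
$\mu$ are zero, \eqref{eq:main} reads $c=\prod_ip_{w_i}/p_w$. This is the
formula of \cite[Corollary 44]{BK}. Each set
$\Phi_{w_1}\sqcup\dots\sqcup\Phi_{w_j}$ is a union of inversion sets, and so is
its complement in $\Delta^+$. Both are therefore closed under addition of roots,
and the set is an inversion set \cite[Proposition 5.10]{Ko}. So the formula for
$c$ telescopes, and we may assume that $k=2$.

For $x,y\in W$ let $D(x,y)$ be the symmetric difference of $\Phi_x$ and
$\Phi_y$. Up to signs $\Phi_{yx^{-1}}=xD(x,y)$, so $p_{yx^{-1}}$ equals
\[
p(y|x):=\prod_{\alpha\in D(x,y)}|(y^{-1}\rho,\alpha)| .
\]
Put $(x_0,x_1,x_2,x_3)=(e,w_1,w,w_2)$, with indices modulo $4$. For each $j$ we
have $D(x_j,x_{j+2})=D(x_j,x_{j+1})\sqcup D(x_j,x_{j-1})$. So the triple
$x_{j+1}x_j^{-1}$, $x_{j-1}x_j^{-1}$, $x_{j+2}x_j^{-1}$ satisfies
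\eqref{eq:disjoint}. Its intersection number
\[
c_j=\frac{p(x_{j+1}|x_j)\,p(x_{j-1}|x_j)}{p(x_{j+2}|x_j)}
\]
is a positive integer, and $c_0=c$. The same disjoint union gives
$p(x_j|x_{j+2})=p(x_j|x_{j+1})\,p(x_j|x_{j-1})$. Hence $c_0c_1c_2c_3=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CG}]
Since $c=1$ and $\Hom_L(\hat F,F)$ is a line, $V_\mu$ occurs exactly once. Let
$\phi$ be the orthogonal projection to it, so that $\|\phi\|^2=\dim V$. The
vector $\phi(\hat v)$ has weight $\sum w_i^{-1}\mu_i=w^{-1}\mu$, so it is a
multiple of $v$. As $|\theta(1)|=1$, its length is $\|R\phi\|$. Now use
\eqref{eq:main}.
\end{proof}

\subsection{Part (c) when a weight is strictly dominant}
The argument is a convexity argument of the kind used to show that an optimal
destabilizing parabolic subgroup is unique; compare \cite{R1}. Suppose that
$\cup_\lambda\neq0$, and choose $\phi$ with $(\phi\theta)|_M\neq0$. The function
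$\phi|_M$ is nonzero and left $\tau$-invariant, and $\tau$ is central in $M$.
Hence $\langle\nu,\tau\rangle=0$. We show that the fibre of $f$ over a point $x$
with $\phi(x)\neq0$ has at most one point. Since $c\neq0$, this will give $c=1$.

Write $x=(x_0,\dots,x_k)$ and $C=\prod C_i$. The point $x_i$ determines a line
$\CC y_i$ in $V_\mu^*$ if $i=0$, and in $V_{\mu_i}$ otherwise. For a
one-parameter subgroup $\sigma$ of $G$, let $h_i(\sigma)$ be the largest weight
of $\sigma$ occurring in $y_i$. The invariant linear form $\phi$ does not vanish
on $\bigotimes y_i$. Therefore $\sum_ih_i(\sigma)\geq0$ for every $\sigma$.

Let $g_1P^-$ and $g_2P^-$ give points of the fibre. Two parabolic subgroups
contain a common maximal torus, so we can choose $g_1,g_2$ in such a way that
the subgroups $\tau_j=g_j\tau g_j^{-1}$ commute. Since $g_j^{-1}x\in C^-$, we
have
\[
\sum_ih_i(\tau_j)=\langle\nu,\tau\rangle=0,\qquad
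x_i^{(j)}:=\lim_{t\to\infty}\tau_j(t)x_i\in g_jC_i .
\]
Always $h_i(\tau_1\tau_2)\leq h_i(\tau_1)+h_i(\tau_2)$. Summing over $i$ shows
that equality holds for every $i$. This means that the top
$\tau_1\tau_2$-component of $y_i$ is obtained by taking the top components for
$\tau_1$ and for $\tau_2$ one after the other, in either order.

Choose $i$ for which the weight is strictly dominant. Then $G/B$ embeds in the
corresponding projective space, and so
\[
b:=\lim_{t\to\infty}\tau_2(t)x_i^{(1)}=\lim_{t\to\infty}\tau_1(t)x_i^{(2)}
\]
is a point of $g_1C_i\cap g_2C_i$. On the fibre at $b$ of any equivariant line
bundle, $\tau_1$ and $\tau_2$ both act by the weight of $\tau$ along $C_i$. So
every character of the Borel subgroup $G_b$ is trivial on $\tau_1\tau_2^{-1}$.
Hence $\tau_1=\tau_2$, and $g_1P^-=g_2P^-$. \qed

\subsection{Part (c) in type $A$}
Suppose that $\cup_\lambda$ is surjective and $c\geq2$. Then $\theta(m)\neq0$
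for some $m\in M$. This says that the action map from $\fn$ to the
$\tau$-positive part of $T_{mz}Z$ is bijective. The map is equivariant for the
centre of $L$.

Let $P'\supseteq P$ be a maximal parabolic subgroup, defined by a one-parameter
subgroup $\tau'$ of the centre of $L$. A root positive on $\tau'$ is positive on
$\tau$. So the action map from $\fn'$ to the $\tau'$-positive part of $T_{mz}Z$
is bijective too. Let $w_i',w'\in W^{P'}$ represent the cosets of $w_i,w$. It
follows from \eqref{eq:normal} and Lemma \ref{lem:jacobian} that
$\ell(w')=\sum\ell(w_i')$ and that their incidence variety $Y'$ has degree
$c'\neq0$ over $Z$. The map $f$ factors through a dominant map $Y\to Y'$. A
point of $G/P^-$ is determined by its images in the varieties $G/P'^-$, so
$c\leq\prod_{P'}c'$. Choose $P'$ with $c'\geq2$.

Now $G/P'$ is a Grassmannian, and $\fn'^*=E_1\otimes E_2$ for the two standard
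modules of the Levi subgroup. The submodule of $\Lambda^\bullet\fn'^*$ attached
to a Young diagram $\beta$ is $S_\beta E_1\otimes S_{\beta^t}E_2$. The number
$c'$ is a Littlewood--Richardson coefficient, and these are unchanged when all
diagrams are transposed. Hence, for $P'$ and zero weights,
$\dim\Hom_{L'}(\hat F,F)=c'^2>1$. By Lemma \ref{lem:key} there is a nonconstant,
square integrable, invariant rational function on $Y'$. Its pullback $h$ to $Y$
has the same properties.

Return to the given weights. Surjectivity means that $\cH=f^*H^0(Z,\cL)^G$. The
elements of this space have bounded pointwise norm, so multiplication by $h$
preserves $\cH$. It has an eigenvector there, and so $h$ is constant. This
contradiction completes the proof of Theorem I. \qed

\subsection{Examples}
\begin{example}\label{ex:quadric}
Let $G=\mathrm{SO}_5$, and let $X$ be the three-dimensional quadric. Take
$\mu_1=\mu_2=\mu=(j,0)$, $\lambda_1=\lambda_2=(-1,j+1)$ and $\lambda=(-2,j+1)$.
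Then $d_1=d_2=1$ and $c=2$, and $F_\lambda$ occurs once in
$F_{\lambda_1}\otimes F_{\lambda_2}$. The module $V_\mu$ occurs in
$V_\mu\otimes V_\mu$ exactly when $j$ is even. So $\cup_\lambda$ is surjective
for even $j$ and zero for odd $j$.
\end{example}

\begin{example}\label{ex:question}
We construct line bundles for which both sides of \eqref{eq:cup} are nonzero and
$V_\mu\subseteq V_{\mu_1}\otimes V_{\mu_2}$, but the cup product is zero. The
pattern extends the $\mathrm{SL}_6$ example of \cite[\S5.4]{DR1}, in which
$V_\mu$ is not a component. Let $G=\mathrm{SL}_{30}$, and write weights as for
$\mathrm{GL}_{30}$. Consider the word of length $30$
\[
\mathsf p\ \ \mathsf a_1\cdots\mathsf a_6\ \ \mathsf{ABCABCABCADEADEA}\ \
\mathsf b_1\cdots\mathsf b_6\ \ \mathsf q ,
\]
and let $\mathsf O$ be the ordered list
$\mathsf a_1,\dots,\mathsf a_6,\mathsf B,\mathsf C,\mathsf A,\mathsf D,\mathsf E,
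\mathsf b_1,\dots,\mathsf b_6$. Let $w_1$, $w_2$ and $w$ send each position to
its new place when the word is sorted in the orders
$(\mathsf O,\mathsf q,\mathsf p)$, $(\mathsf q,\mathsf p,\mathsf O)$ and
$(\mathsf q,\mathsf O,\mathsf p)$ respectively. Equal letters keep their order
under $w_1$ and $w_2$, and are reversed by $w$.

Among the $28$ inner positions, $22$ pairs are out of order for $\mathsf O$, and
$23$ pairs carry equal letters. Hence
\[
\ell(w_1)=\ell(w_2)=22+29=51,\qquad\ell(w)=22+23+57=102 .
\]
The sets $\Phi_{w_1}$ and $\Phi_{w_2}$ meet, so every cup product with these
Weyl group elements is zero.

Call $w^{-1}\mu-w_1^{-1}\mu_1-w_2^{-1}\mu_2$ the \emph{defect} of
$(\mu_1,\mu_2,\mu)$. The equation $\lambda=\lambda_1+\lambda_2$ says that the
defect is the vector with entries $t+w(t)-w_1(t)-w_2(t)$, $t=1,\dots,30$. These
entries sum to zero. They depend only on the letter in position $t$, because
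successive equal letters are three places apart. The triples with
$V_\mu\subseteq V_{\mu_1}\otimes V_{\mu_2}$ form a semigroup, and so do their
defects. It suffices to show that the latter semigroup $\mathcal D$ contains
every integer vector with these two properties.

Write $[\,\cdot\,]$ for the indicator vector of a letter or a set of positions,
and $\varpi_i$ for the highest weight of $\Lambda^i\CC^{30}$. The triples
$(\varpi_{29},\varpi_1,\varpi_{30})$, $(0,\varpi_2,\varpi_2)$ and
$(\varpi_{28},0,\varpi_{28})$ show that $\mathcal D$ contains
\[
[\mathsf p]-[\mathsf q],\qquad[\mathsf a_1]-[\mathsf p],\qquad
[\mathsf q]-[\mathsf b_6].
\]
Number the inner positions by their images under $w_1$. Let $I=(i-r,i]$ and
$J=(j,j+r]$, with $r\geq1$ and $i\leq j$, be intervals in this numbering, each
consisting of all the positions of some letters. By Pieri's rule the triple
$(\varpi_i,\varpi_{j+2},\varpi_{i-r+1}+\varpi_{j+r+1})$ is in the semigroup. Its
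defect is $[J]-[I]+[\mathsf q]-[\mathsf p]$. Hence $[J]-[I]\in\mathcal D$.

With $r=1$ we now have all the successive differences along the cycle
$\mathsf p,\mathsf a_1,\dots,\mathsf a_6,\mathsf b_1,\dots,\mathsf b_6,
\mathsf q,\mathsf p$. So $\mathcal D$ contains every vector of sum zero
supported on these letters. Finally, take one of $I,J$ to be a repeated letter,
and take the other among the $\mathsf a$'s or the $\mathsf b$'s. This changes
the entry of that letter by $+1$ or by $-1$, and leaves the other repeated
letters alone. The claim follows.
\end{example}

\section{Cohomological components and proof of Theorem II}

\subsection{Proof of Theorem II(a)}\label{sec:IIa}
Suppose that $\cup_\lambda\neq0$. Then $c\neq0$, and $\phi|_M$ and $\theta|_M$
are nonzero for some $\phi$. Both functions are left $L$-invariant. On the right
they transform under the centre of $L$ by the two weights
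\eqref{eq:twoweights}. So these weights vanish on the centre.

Conversely, suppose that $c\neq0$, and only that $\tau$ annihilates both
weights. Then $\langle\lambda-\hat\lambda,\tau\rangle=0$, and $R$ is injective
by \eqref{eq:main}. Since $V_\mu$ is a component, $R\neq0$. Hence
$\cE[\lambda]\neq0$ and $\cup_\lambda\neq0$.

These conditions persist when all $\mu_i$ and $\mu$ are multiplied by $n$. So
$R$, and with it $\phi\mapsto\phi|_M$, is injective for every $n$. By the
Borel--Weil theorem $\phi|_M$ lies in
$\Hom_L(\bigotimes F_{nw_i^{-1}\mu_i},F_{nw^{-1}\mu})$. This gives
\eqref{eq:bounded}. \qed

\begin{proof}[Proof of Corollary \ref{cor:cone}]
We use \cite[Theorem D]{R1}, in the form recalled in \cite[\S2.7]{DR1}. Let
$G/P$ have Picard number $r$. Let $w_i,w\in W^P$ be such that
$\ell(w)=\sum\ell(w_i)$, $c=1$, and the second weight in \eqref{eq:twoweights}
vanishes on the centre of $\operatorname{Lie}L$. Then the vanishing of the first
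weight on this centre defines a face of codimension $r$. Every face containing a
strictly dominant tuple arises in this way. Combine this with Theorems II(a)
and I(c).
\end{proof}

\subsection{Proof of Theorem II(b)}
As in \cite[\S6]{DR1}, we use Luna's slice theorem \cite{L1} at a closed orbit.
Let $A\subseteq V_\mu^*\otimes\bigotimes V_{\mu_i}$ be the cone of highest
weight vectors for $G^{k+1}$. It is smooth away from $0$, and the left side of
\eqref{eq:bounded} is the Hilbert function of $\CC[A]^G$. Let $A_L\subseteq A$
be the closure of the $L^{k+1}$-orbit of the extremal line of weight
$(-u^{-1}\mu,u_1^{-1}\mu_1,\dots,u_k^{-1}\mu_k)$. The right side of
\eqref{eq:bounded} is the Hilbert function of $\CC[A_L]^L$. Since it is nonzero
for large $n$, the connected centre $S$ of $L$ acts trivially on $A_L$.

\medskip\noindent\emph{Step 1: a closed orbit.}
By a theorem of Luna \cite{L2}, the map $A^S\quot N_G(S)\to A\quot G$ is finite.
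As $L$ has finite index in $N_G(S)$, the map $A_L\quot L\to A\quot G$ is finite.
By \eqref{eq:bounded} the dimension of its source is at least that of its
irreducible target. So it is surjective.

Among the nonzero points of $A$ with closed $G$-orbit, choose one, $y$, whose
stabilizer $H$ has the smallest dimension. Such points exist because $V_\mu$ is
a component. Some point of $A_L$ has $y$ in its orbit closure. By the slice
theorem the stabilizer of that point is conjugate to a subgroup of $H$. So we
may assume that $S\subseteq H$. The group $H$ is reductive. It lies in a Borel
subgroup, because one of the weights is strictly dominant. Hence its identity
component $H^\circ$ is a torus.

\medskip\noindent\emph{Step 2: a one-parameter subgroup.}
We claim that the nonzero weights of $H^\circ$ on $\cN=T_yA/\fg y$ lie in an
open half-space. Otherwise a positive combination of some of them is zero. A sum
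of corresponding weight vectors then has a closed $H$-orbit of positive
dimension. By the slice theorem, a small multiple of it gives a closed $G$-orbit
in $A\setminus\{0\}$ whose stabilizer has smaller dimension than $H$. This
proves the claim.

Choose a one-parameter subgroup $\tau'$ of $H^\circ$ which is negative on these
weights and has the same centralizer $L'$ in $G$ as $H^\circ$. Since
$S\subseteq H^\circ$, we have $L'\subseteq L$. Let a subscript $+$ denote the
sum of the positive weight spaces of $\tau'$. Then $\cN_+=0$ and
$(\operatorname{Lie}H)_+=0$. So the action map $\fg_+\to(T_yA)_+$ is bijective.

\medskip\noindent\emph{Step 3: lifting to $Z$.}
The map from $Z=(G/B)^{k+1}$ to $\PP(A)$ is smooth and projective. In its fibre
over $[y]$, let $x$ be the limit of a general point under $\tau'(t)$ as
$t\to\infty$. The tangent space of the fibre at $x$ has no positive weights.
Hence $\fg_+\to(T_xZ)_+$ is bijective. Also $\tau'$ acts trivially on $\cL_x$,
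because it fixes $y$.

After conjugation, $\tau'$ is a dominant one-parameter subgroup of $T$ and
defines a parabolic subgroup $P'\supseteq B$. Apply \S\ref{sec:Y} to $\tau'$.
The components of its fixed locus in $Z$ are the varieties $C$ attached to the
tuples $w_i,w\in W^{P'}$, so $x=mz$ for one such tuple and some $m\in M$. By
\eqref{eq:normal}, bijectivity gives $\ell(w)=\sum\ell(w_i)$, and then
$\theta(m)\neq0$. It follows that $c\neq0$ and that $\tau'$ annihilates the
second weight in \eqref{eq:twoweights}. It annihilates the first because it acts
trivially on $\cL_x$. By \S\ref{sec:IIa}, $V_\mu$ is cohomological on $G/P'$.
\qed

\subsection{The dominance hypothesis}
\begin{example}\label{ex:sp4}
Let $G=\mathrm{Sp}_4$ and $\mu_1=\mu_2=\mu=2\varepsilon_1$, so that
$V_{n\mu}=S^{2n}\CC^4$. The invariants of three vectors are generated by their
three pairings, so the left side of \eqref{eq:bounded} is one. Let $L$ be the
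Levi subgroup with roots $\pm2\varepsilon_2$, and move all three weights to
$2\varepsilon_2$. The right side is then one as well, so $V_\mu$ is bounded by
$L$. The flag varieties allowed in Theorem II(b) are $G/B$ and $\PP^3$.

The component is not cohomological on $G/B$, because a sum of two long roots is
never a long root. On $\PP^3$ the elements $u\in W^P$ have lengths $0,1,2,3$.
Their values $\langle u^{-1}\mu,\tau\rangle$ are $2,0,0,-2$, and their values
$-\langle u^{-1}\cdot0,\tau\rangle$ are $0,1,3,4$, for a suitable $\tau$. The
vanishing of the first weight in \eqref{eq:twoweights} forces
$\ell(w_1)=\ell(w_2)=1$. The second weight then does not vanish, since
$1+1\neq3$. So the component is not cohomological on $\PP^3$ either.
\end{example}

\section{Line bundles over the integers}

\subsection{Classes supported on Schubert varieties}
We use the local cohomology of Schubert cells, following Kempf \cite{Ke}. Let
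$P=B$ and work over $\ZZ$. For $u\in W$, the open set $O_u=uB^-B/B$ is an affine
space whose coordinates have weights $u\Delta^+$. The cell
$\Omega_u^\circ=B^-uB/B$ is cut out in $O_u$ by the $\ell(u)$ coordinates of
negative weight. Let $\Omega_u$ be its closure.

The local cohomology of $\cE_\lambda|_{O_u}$ with supports in $\Omega_u^\circ$
is concentrated in degree $\ell(u)$. Let $t_1,\dots,t_{\ell(u)}$ be the
coordinates just mentioned, and let $s_u$ be a trivializing section of weight
$-u\lambda$. The class
\[
\delta_u=\bigl[s_u/t_1\cdots t_{\ell(u)}\bigr]
\]
has weight $-u\cdot\lambda$. A basis is obtained by multiplying it by monomials
in the $t_j^{-1}$ and the remaining coordinates. So all weights of this group
lie in $-u\cdot\lambda+\ZZ_{\geq0}\Delta^+$.

\begin{lemma}\label{lem:lift}
If $\mu=w\cdot\lambda$ is dominant, then $\delta_w$ is the restriction of a
class in $H^{\ell(w)}_{\Omega_w}(X_\ZZ,\cE_\lambda)$.
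\end{lemma}

\begin{proof}
The obstruction is an element of weight $-\mu$ in the local cohomology with
supports in $\Omega_w\setminus\Omega_w^\circ$. This set is a union of cells
$\Omega_u^\circ$ with $u\neq w$. For these $u$ we have $u\cdot\lambda<\mu$, so
the weight $-\mu$ does not occur in the local cohomology of any of them. The
long exact sequences of local cohomology show that the obstruction vanishes.
\end{proof}

\subsection{Proof of Theorem IV}
If the sets $\Phi_{w_i}$ do not partition $\Delta^+$, the cup product vanishes
over $\CC$ by \S\ref{sec:line}. It then vanishes over $\ZZ$, because the target
is torsion free. Suppose that they do partition $\Delta^+$. It suffices to show
that the cup product remains nonzero after tensoring with any algebraically
closed field $\Bbbk$.

Let $x_i\in H^{d_i}(X_\Bbbk,\cE_{\lambda_i})$ be the image of the class given by
Lemma \ref{lem:lift}. The image of
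$H^{d_i}(X_\ZZ,\cE_{\lambda_i})\otimes\Bbbk$ is a $G(\Bbbk)$-submodule, so it
contains all translates $g_ix_i$. We show that
$g_1x_1\cup\dots\cup g_kx_k\neq0$ for general $g_i$.

In any characteristic, general translates $g_i\Omega_{w_i}$ meet properly, and
only within the open cells \cite[Theorem 2(i)]{Kl}. Their intersection number
does not depend on the characteristic \cite{De}, and it is one by Lemma
\ref{lem:FR}. The cells are smooth, so the intersection is a single reduced
point $o$. The translated equations of the $k$ cells therefore form a regular
system of parameters $t_1,\dots,t_N$ at $o$.

The cup product with supports of the translated classes is
$[s/t_1\cdots t_N]\in H^N_o(X_\Bbbk,\cE_{-2\rho})$, where $s$ is a local
generator of the canonical bundle $\cE_{-2\rho}$. This class spans the image of
$\operatorname{Ext}^N(\Bbbk_o,\cE_{-2\rho})$. The map from that group to
$H^N(X_\Bbbk,\cE_{-2\rho})$ is Serre dual to the evaluation of constant
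functions at $o$, so it is an isomorphism. Hence the cup product is nonzero.

For the last statement of the theorem, assume \eqref{eq:disjoint} and add the
factor $\cE_{-2\rho-\lambda}$. Its Weyl group element is $w_0w$, whose inversion
set is $\Delta^+\setminus\Phi_w$. The product of the $k+1$ factors is nonzero
over every field, and so the product of the first $k$ is nonzero too. \qed

\end{document}
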